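\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{histdefn}{Historical Definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\PP}{\mathcal P}
\newcommand{\bS}{\mathbf S}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Cutting out the singularities of mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
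Ramanujan asserted that no single theta function cuts out the singularities of a mock theta function at all roots of unity. Griffin, Ono, and Rolen proved this when ``theta function'' means one weakly holomorphic modular form. We decide the assertion for the two wider meanings found in the work of Andrews and Hickerson. If theta functions are built from theta series by sums, products, and quotients, then it is false, for every mock modular form. If they are sums of theta products with arbitrary complex parameters, then it is true. It is also true for all holomorphic functions which are algebraic over the theta series, and for all polynomials in such functions and their derivatives. One integration makes it false again.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when the assertion with which Ramanujan introduced the mock theta functions is true. In his last letter to Hardy \cite[pp.~220--224]{Letters}, he asked whether a $q$-series which behaves like a theta function at each root of unity must be the sum of one theta function and a function that is bounded at every root of unity. He believed that the answer is no, said that he had no rigorous proof, and gave 17 examples for which he found it ``inconceivable'' that a theta function could cut out the singularities. The standard formulation is due to Andrews and Hickerson.

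\begin{histdefn}[\cite{AH}; see also Chapter 4 of \cite{Zwegers}]
A $q$-series $F(q)$, convergent for $|q|<1$, is a mock theta function if the following hold.
\begin{enumerate}
\item[(i)] For each root of unity $\xi$, some theta function $\Theta_\xi$ makes $F(q)-\Theta_\xi(q)$ bounded as $q\to\xi$ radially.
\item[(ii)] No single theta function does this for all $\xi$.
\end{enumerate}
\end{histdefn}

Throughout, $e(x):=e^{2\pi ix}$, $q^\alpha:=e(\alpha\tau)$ with $\tau\in\HH$, and $(a)_n:=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Ramanujan's first example involves
\[
f(q):=\sum_{n\geq0}\frac{q^{n^2}}{(-q)_n^2},\qquad \varphi(q):=\sum_{n\in\Z}q^{n^2},\qquad b(q):=\frac{\varphi(-q)^2}{(q)_\infty}.
\]
The function $f$ is bounded at roots of unity of odd order, and at a root of unity of order $2k$ we have \cite{Watson,FOR}
\begin{equation}\label{watson}
f(q)-(-1)^kb(q)=O(1).
\end{equation}
So the three functions $0$, $b$, and $-b$ establish (i) for $f$.

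Condition (i) is now well understood. By the work of Zwegers \cite{Zwegers}, Ramanujan's examples are essentially mock modular forms, that is, holomorphic parts of the harmonic Maass forms of Bruinier and Funke \cite{BF}. Folsom, Ono, and Rhoades \cite{FOR} found the limits in \eqref{watson} (see also \cite{Mortenson,Zudilin}), and Choi, Lim, and Rhoades \cite{CLR} treated general mock modular forms. Bringmann and Rolen \cite{BR}, whose paper is our starting point, made (i) explicit for all specializations of a universal mock theta function, using at most three modular forms for each.

For condition (ii), the basic result is due to Griffin, Ono, and Rolen \cite{GOR}. They showed that no weakly holomorphic modular form, of any one weight, cuts out the singularities of one of Ramanujan's examples. Rhoades \cite{Rhoades} then showed that the resulting definition is not equivalent to the modern one. However, the theta functions of the classical literature are more general. Two notions are in use, and we give them different names.

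\begin{defn}
\leavevmode
\begin{enumerate}
\item[(a)] A \emph{rational theta function} is obtained by sums, products, and quotients from constants and the series $\sum_{n\in\Z}(\pm1)^nq^{an^2+bn}$, where $a,b\in\Q$ and $a>0$. These functions form a field $\mathcal K$.
\item[(b)] Let $j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty$. A \emph{Hickerson theta function} is a finite sum of products
\[
Cq^{\alpha}\prod_{k}j\left(D_kq^{\beta_k};\pm q^{m_k}\right)^{g_k},
\]
where $C,D_k\in\C^\times$, $\alpha,\beta_k\in\Q$, $m_k\in\N$, $g_k\in\Z$, and no factor vanishes identically.
\end{enumerate}
\end{defn}

The first is the literal content of the description of Ramanujan's usage which accompanies the historical definition in \cite{AH,Zwegers}. The second is the formal definition in \cite{Hickerson,AH}, with rational exponents allowed. Both classes mix different weights and different powers of $q$. The first also permits sums in denominators. The second contains functions with no modular transformation law at all, since the $D_k$ need not be roots of unity. Neither class is covered by \cite{GOR}.

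\begin{problem}
Do the mock theta functions satisfy condition (ii) for these classes? More generally, which operations must be applied to theta series before a single function can cut out all of the singularities?
\end{problem}

\noindent{\it Two remarks.}

\noindent 1) We regard all functions as functions of $\tau$. A radial limit at a root of unity is then a limit along $\tau=x+it$ with $x\in\Q$ and $t\to0^+$. We call $x$ an \emph{exponential singularity} of $G$ if, for some $\varepsilon>0$, the estimate $G(x+it)=O(e^{\varepsilon/t})$ fails.

\smallskip
\noindent 2) Our mock modular forms have weight in $\frac12\Z$, belong to congruence subgroups, and have cuspidal shadows. Each of Ramanujan's 17 functions becomes such a form, of weight $\frac12$ and with non-zero shadow, after adding a constant and multiplying by a power of $q$ (see \cite{Zwegers,KK}). These changes do not affect conditions (i) and (ii).

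\smallskip
The two classes give opposite answers. For the first, Ramanujan's assertion always fails.

\begin{theorem}\label{thm1}
For every mock modular form $F$, there is a rational theta function $\Theta$ such that $F-\Theta$ has a finite radial limit at every root of unity. Explicitly,
\begin{equation}\label{explicit}
f(q)-b(q)\,\frac{3\varphi(q)^4-\varphi(-q)^4}{\varphi(q)^4+\varphi(-q)^4}
\end{equation}
is radially bounded at every root of unity.
\end{theorem}

Thus, under reading (a), none of Ramanujan's examples satisfies the historical definition. This does not conflict with \cite{GOR}, because $\Theta$ has poles inside the unit disk. Our next result shows that these poles are unavoidable, even if we mix weights, solve algebraic equations, and differentiate.

\begin{theorem}\label{thm2}
Let $F$ be a mock modular form with non-zero shadow, and let $\Omega$ be an open disk centered on $\R$. Let $\Theta_1,\dots,\Theta_r$ be holomorphic on $\Omega\cap\HH$ and algebraic over $\mathcal K$, and let $\Theta$ be any polynomial in these functions and their derivatives. Then the exponential singularities of $F-\Theta$ are dense in $\Omega\cap\R$.

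In particular, if a rational theta function cuts out all singularities of $F$, then its poles accumulate at every point of the unit circle.
\end{theorem}

For the second class, Ramanujan's assertion holds with no hypothesis on poles.

\begin{theorem}\label{thm3}
If $F$ is a mock modular form with non-zero shadow and $\Theta$ is a Hickerson theta function, then the exponential singularities of $F-\Theta$ are dense in $\R$. In particular, all 17 of Ramanujan's examples satisfy condition (ii) under reading (b).
\end{theorem}

Finally, Theorem \ref{thm2} extends neither to integrals nor to entire functions of theta quotients.

\begin{theorem}\label{thm4}
Let $F$ be a mock modular form of weight $\kappa>0$. For each of the following types, there is a function $\Theta$ of that type, holomorphic on all of $\HH$, such that $F-\Theta$ has a finite radial limit at every root of unity.
\begin{enumerate}
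\item[(i)] $\Theta(\tau)=\eta(\tau)^{2\kappa}\int_i^\tau W(z)\,dz$, where $\eta$ is Dedekind's function and $W$ is a weakly holomorphic modular form of weight $2$.
\item[(ii)] $\Theta$ satisfies the exact transformation law of weight $\kappa$ on a congruence subgroup, with no growth condition at the cusps.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm4} are short consequences of classical function theory, and most of the work lies in Theorems \ref{thm2} and \ref{thm3}. In both of these we extract a genuine modular form from $\Theta$, and then conclude with the argument of \cite{GOR}. For Theorem \ref{thm2}, this rests on a description of all holomorphic functions which are algebraic over $\mathcal K$ (Theorem \ref{structure}).
\end{remark}

Section 2 collects the facts we need about modular forms, harmonic Maass forms, and functions on a half-plane. Section 3 contains the constructions for Theorems \ref{thm1} and \ref{thm4}. We prove Theorem \ref{thm2} in Section 4 and Theorem \ref{thm3} in Section 5. In Section 6 we verify \eqref{explicit}, make Theorem \ref{thm4} (i) explicit for $f$, and pose two questions.

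\section{Preliminaries}

\subsection{Modular forms and radial coordinates}
Since we mix rational weights, it is convenient to normalize all multipliers by $\eta$. Fix a branch of $\log\eta$ on $\HH$, and use it to define all powers of $\eta$ and of $\Delta:=\eta^{24}$. For $\omega\in\Q$ and $\sigma\in\SL$ with bottom row $(c,d)$, set
\[
J_\sigma^\omega(w):=\frac{\eta(\sigma w)^{2\omega}}{\eta(w)^{2\omega}},\qquad G|_\omega\sigma(w):=\frac{G(\sigma w)}{J^\omega_\sigma(w)}.
\]
This is a right action, and we omit $\omega$ when it is clear. We have $J_\sigma^1(w)=\chi(\sigma)(cw+d)$, where $\chi$ is a character of $\SL$ which is trivial on $\Gamma(12)$.

A \emph{weakly holomorphic modular form} of weight $\omega$ is a product $M=\eta^{2\omega}\phi$, where $\phi$ is holomorphic on $\HH$, invariant under a subgroup of finite index in $\SL$, and meromorphic at the cusps. Each $M|\sigma$ is a series in $e(nw)$ whose exponents $n$ are rational, bounded below, and of bounded denominator. If $\omega<0$ and no $M|\sigma$ has a negative exponent, then $\phi$ vanishes at all cusps, and so $M=0$.

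Suppose that $c\neq0$ and let $x=\sigma\infty$. The radius at $x$ is parametrized by
\begin{equation}\label{radius}
w=-\frac dc+iy,\qquad \tau=\sigma w=x+\frac{i}{c^2y},\qquad y\to\infty.
\end{equation}
On it, $cw+d=icy$, and $J_\sigma^\omega$ is $(|c|y)^\omega$ times a constant of modulus one. We also recall that each orbit of a finite index subgroup on $\Q\cup\{\infty\}$ is dense in $\R$.

\subsection{Harmonic Maass forms}
Let $F$ be a mock modular form of weight $\kappa$. Thus $\widehat F=F+F^-$ is a harmonic Maass form, and its shadow
\[
g:=2i(\Im\tau)^\kappa\,\overline{\partial\widehat F/\partial\overline\tau}
\]
is a cusp form of weight $2-\kappa$ (see \cite{BF} or Section 2.1 of \cite{BR}). In particular, $g\ne0$ forces $\kappa<2$. We fix a multiple $N$ of $24$ such that $\widehat F|\gamma=\widehat F$ for all $\gamma\in\Gamma(N)$.

For each $\sigma\in\SL$, there is a unique finite sum $\PP_\sigma(w)=\sum_{n\leq0}p_\sigma(n)e(nw)$ such that $\widehat F|\sigma-\PP_\sigma$ decays exponentially as $\Im w\to\infty$. It depends only on $\Gamma(N)\sigma$. The next two lemmas are known (compare \cite{BF,CLR,GOR}), and we include their short proofs.

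\begin{lemma}\label{local}
Along \eqref{radius}, the difference $F(\sigma w)-J_\sigma^\kappa(w)\PP_\sigma(w)$ has a finite limit.
\end{lemma}

\begin{proof}
Up to an exponentially small term, the difference is $-F^-(x+it)$, where $t=1/(c^2y)$. This is a constant multiple of $\int_t^\infty\overline{g(x+is)}(s+t)^{-\kappa}ds$. The integral converges as $t\to0^+$, since $g(x+is)$ decays exponentially both as $s\to0^+$ and as $s\to\infty$.
\end{proof}

\begin{lemma}\label{GORlemma}
Let $M$ be a weakly holomorphic modular form of weight $\kappa$. If $M|\sigma-\PP_\sigma$ is bounded as $\Im w\to\infty$ for every $\sigma\in\SL$, then $g=0$.
\end{lemma}

\begin{proof}
The form $(\widehat F-M)g\,d\tau$ is invariant under a subgroup of finite index and decays exponentially at the cusps. Its exterior derivative is a non-zero constant times $|g|^2(\Im\tau)^{-\kappa}d\tau\wedge d\overline\tau$. By Stokes' theorem, the Petersson norm of $g$ is zero.
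\end{proof}

\subsection{Some facts from function theory}
By a Puiseux series we mean a series in a fractional power of $y$ which has finitely many positive exponents and converges for large $y$.

\begin{lemma}\label{expsum}
Consider a finite sum $\sum_E\psi_E(y)e^{-2\pi Ey}$, where the $E$ are distinct complex numbers and the $\psi_E$ are Puiseux series. Suppose that it is $O(e^{(\varepsilon-2\pi L)y})$ as $y\to\infty$, for every $\varepsilon>0$. Then $\psi_E=0$ whenever $\Re E<L$.
\end{lemma}

\begin{proof}
Otherwise, consider the non-zero $\psi_E$ for which $\Re E$ takes its least value $E_0<L$, and let $y^\rho$ be the highest power occurring in them. After dividing by $y^\rho e^{-2\pi E_0y}$, we find a non-zero trigonometric polynomial which tends to zero. This is impossible, since its mean square is positive.
\end{proof}

We apply this to infinite series by discarding the terms with $\Re E\geq L$. The next lemma is a standard consequence of Nevanlinna's factorization (see Theorems 9 and 10 of \cite{deBranges}). A function on a half-plane has \emph{bounded type} if it is a quotient of two bounded holomorphic functions. Such functions form a field. On $\Im w>1$, this field contains every holomorphic function which is $O(|w|^Ce^{C\Im w})$ for some $C$.

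\begin{lemma}\label{PL}
Let $h$ be holomorphic on $\Im w>\frac12$, of bounded type on $\Im w>1$, and bounded on $\Im w=1$. If $h$ grows at most polynomially along one vertical line, then $h$ is bounded on $\Im w\geq1$.
\end{lemma}

We also use an entire function of a kind which goes back to Mittag-Leffler.

\begin{lemma}[\cite{Hayman}, Section 4.1]\label{ML}
There is a non-zero entire function which is $O(|z|^{-1})$ outside the half-strip $\Re z>0$, $|\Im z|\leq\pi$.
\end{lemma}

\section{Functions which cut out all singularities}

We first check that $\mathcal K$ contains enough functions. In this section, $j=j(\tau)$ is the modular invariant.

\begin{lemma}\label{field}
The field $\mathcal K$ contains all rational powers of $q$, the function $\eta$, and all meromorphic functions on the compact modular curve $X(N)$.
\end{lemma}

\begin{proof}
The identities $\sum q^{an^2+2an}=q^{-a}\sum q^{an^2}$ and $(q)_\infty=\sum(-1)^nq^{n(3n+1)/2}$ give the first two claims. The Eisenstein series $E_4$ and $E_6$ are polynomials in Jacobi's theta constants $\theta_3$ and $\theta_4$. Since $\mathcal K$ is stable under $\tau\mapsto N\tau$, it contains $j(\tau)$ and $j(N\tau)$.

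Next, the Weierstrass function of $\Z\tau+\Z$ satisfies
\[
\wp(z)=\frac{\pi^2}3\left(\theta_3^4+\theta_4^4\right)+\left(\pi\theta_3\theta_4\frac{\theta_2(\pi z)}{\theta_1(\pi z)}\right)^2.
\]
Hence $\mathcal K$ contains the Fricke function $E_4E_6\wp(\tau/N)/\Delta$. A matrix in $\SL$ which fixes this function has top row congruent to $\pm(1,0)$ modulo $N$ (see Section 7.5 of \cite{DS}), and one which fixes $j(N\tau)$ lies in $\Gamma_0(N)$. The common stabilizer is therefore $\pm\Gamma(N)$. By Galois theory, these two functions generate the function field of $X(N)$ over $\C(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose one matrix $\sigma$ for each cusp of $X(N)$. Then $R_\sigma:=\PP_\sigma/\eta^{2\kappa}$ is a Laurent series in the local parameter $e(w/N)$. Fix a point $p\in X(N)$ which is not a cusp. By the Riemann--Roch theorem, there is a function $\phi$ on $X(N)$, holomorphic away from $p$ and the cusps, such that each $\phi(\sigma w)-R_\sigma(w)$ vanishes to as high an order as we please.

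Set $\Theta_0:=\eta^{2\kappa}\phi$, which lies in $\mathcal K$ by Lemma \ref{field}. Then $\Theta_0|\gamma\sigma-\PP_{\gamma\sigma}$ decays exponentially for every $\gamma\in\Gamma(N)$. Every rational number is of the form $\gamma\sigma\infty$, so Lemma \ref{local} gives the first claim. The example \eqref{explicit} is verified in Section 6.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) The differentials $dR_\sigma$ have no residues. Hence there is a differential $W(\tau)d\tau$ on $X(N)$, holomorphic away from the cusps, which has the same polar part as $dR_\sigma$ at each cusp. For $\gamma\in\Gamma(N)$, it follows that $\int_i^{\gamma\sigma w}W(z)dz-R_\sigma(w)$ is bounded as $\Im w\to\infty$. Thus
\[
\Theta|\gamma\sigma-\PP_{\gamma\sigma}=O\left(|\eta(w)|^{2\kappa}\right),
\]
which decays exponentially because $\kappa>0$. Now apply Lemma \ref{local}.

(ii) Let $\Theta_0$ be as above, and let $m\geq1$ bound the order of its pole at $p$. Rotate and translate the function of Lemma \ref{ML} to obtain an entire function $\mathcal E$ with $\mathcal E(j(p))\neq0$, whose half-strip points in a direction which is not a root of unity. For $K\in\N$, choose a polynomial $P$ of degree less than $m$ such that $1-P\mathcal E^K$ vanishes to order at least $m$ at $j(p)$. Then
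\[
\Theta:=\Theta_0\cdot\left(1-P(j)\mathcal E(j)^K\right)
\]
is holomorphic on $\HH$ and transforms with weight $\kappa$ on $\Gamma(N)$.

Along \eqref{radius} we have $j(\sigma w)=e(d/c)e^{2\pi y}+O(1)$, so $j(\sigma w)$ eventually leaves the half-strip. Hence $\Theta-\Theta_0=O(|\Theta_0|e^{2\pi(m-K)y})$. If $K$ is large in terms of $m$ and the orders of $\Theta_0$ at the cusps, then this tends to zero along every radius.
\end{proof}

\section{Algebraic functions of theta series}

Let $D$ be an open disk centered on $\R$. A \emph{modular sum} on $D$ is a finite sum $\sum_ic_i(\tau)M_i(\tau)$, where the $M_i$ are weakly holomorphic modular forms of rational weights and the $c_i$ are holomorphic on the whole of $D$. The main result of this section is the following.

\begin{theorem}\label{structure}
Let $\Omega$ be an open disk centered on $\R$, and let $\Theta$ be holomorphic on $\Omega\cap\HH$ and algebraic over $\mathcal K$. Then $\Theta$ is a modular sum on some disk $D\subseteq\Omega$.
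\end{theorem}

The idea is that $|\Delta(\tau)|$ is large near $\R$, as long as $\tau$ stays out of fixed neighborhoods of the cusps. There we can expand $\Theta$ in decreasing powers of $\Delta$. We then show that the coefficients are modular and that the expansion terminates.

\subsection{Expansion in powers of $\Delta$}
Let $\Sigma:=\C\setminus\{0,1\}$, and let $\lambda\colon\HH\to\Sigma$ be the modular lambda function, which is a universal covering. Each theta series is a power of $q$ times a modular form, so $\mathcal K$ is algebraic over $\C(q,\lambda,\Delta)$. Clearing denominators in the minimal polynomial of $\Theta$ over this field gives an equation
\begin{equation}\label{minpoly}
\sum_{k=0}^mA_k(q,\lambda,\Delta)\Theta^k=0
\end{equation}
with polynomials $A_k(q,l,\delta)$. Let $B\neq0$ be the product of $A_m$ and the discriminant, and let $B_0(q,l)$ be the leading coefficient of $B$ as a polynomial in $\delta$.

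Remove all factors $l$ and $1-l$ from $B_0$ to obtain $B_1$. Choose a real $x_0\in\Omega$ such that $B_1(q,0)$, $B_1(q,1)$, and the leading coefficient of $B_1$ in $l$ do not vanish at $q=e(x_0)$. We call the roots of $B_1(e(x_0),l)$ the \emph{bad points}. They lie in $\Sigma$.

Let $\Sigma^\circ$ be $\Sigma$ with small closed disks about the bad points removed. Let $\Sigma_0\subset\Sigma^\circ$ be the compact set obtained by removing slightly larger open disks about the bad points, as well as open disks about $0$, $1$, and $\infty$. We take these open disks to be round, with disjoint closures, and so small that the following hold.
\begin{itemize}
\item Those about the bad points have hyperbolic diameter less than $\log2$.
\item Those about non-real points have closures disjoint from $\R$.
\item Those about $0,1,\infty$ contain no point $\lambda(\sigma w)$ with $\sigma\in\SL$ and $\Im w=1$.
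\end{itemize}

Put $\rho(l):=|l|+|l|^{-1}+|1-l|^{-1}\geq2$. If $D\subseteq\Omega$ is a small enough disk about $x_0$, then $|B_0(e(z),l)|$ is bounded below by a negative power of $\rho(l)$ on $D\times\Sigma^\circ$. Hence, for large $C$, the leading term of $B(e(z),l,e^s)$ is at least twice the sum of the others in absolute value on
\[
Z:=\left\{(z,l,s)\colon z\in D,\ l\in\Sigma^\circ,\ \Re s>C\log\rho(l)\right\}.
\]
The roots of $\sum_kA_k(e(z),l,e^s)T^k$ therefore form an unramified covering of $Z$ of degree $m$. They are bounded by a fixed power of $\rho(l)|e^s|$.

Since $Z$ is homeomorphic to the product of $\Sigma^\circ$ and a contractible set, this covering is pulled back from a covering $\widetilde\Sigma\to\Sigma^\circ$. The root becomes a holomorphic function $\Psi(z,p,s)$ with $p\in\widetilde\Sigma$. Translation of $s$ by $2\pi i$ permutes the sheets, so $\Psi$ has period $2\pi i\,m!$ in $s$. We thus have a convergent expansion
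\begin{equation}\label{puiseux}
\Psi(z,p,s)=\sum_{\nu\leq\nu_0}\Psi_\nu(z,p)e^{\nu s},\qquad\nu\in\tfrac1{m!}\Z.
\end{equation}
By Cauchy's estimate, each $\Psi_\nu$ is bounded by a power of $\rho$, uniformly in $z$.

Let $\HH_0:=\lambda^{-1}(\Sigma_0)$, on which $|\Delta(\tau)|\asymp(\Im\tau)^{-6}$. Let $I$ be a short open interval between two Farey neighbors, and let $U\subset\HH$ be the open half-disk on $I$. We take $I$ such that $\overline U\subset D$ and $\log|\Delta|>C\log\rho(\lambda)+1$ on $U\cap\HH_0$.

The set $U\cap\HH_0$ is connected. Indeed, $U$ is a union of Farey triangles joined along their sides. The function $\lambda$ maps each triangle homeomorphically onto the upper or lower half-plane, whose intersection with $\Sigma_0$ is connected and reaches all three sides.

The function $\Theta$ selects a sheet at each point of $U\cap\HH_0$. In other words, there is a continuous lift $\ell\colon U\cap\HH_0\to\widetilde\Sigma$ of $\lambda$ such that
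\begin{equation}\label{expansion}
\Theta(\tau)=\sum_{\nu\leq\nu_0}\Psi_\nu(\tau,\ell(\tau))\Delta(\tau)^\nu\qquad(\tau\in U\cap\HH_0).
\end{equation}
From now on we replace $\widetilde\Sigma$ by the component which contains the image of $\ell$.

\subsection{Modularity of the coefficients}
We now use the holomorphy of $\Theta$ to remove the bad points.

\begin{lemma}\label{fill}
The covering $\widetilde\Sigma\to\Sigma^\circ$ extends to a finite unramified covering $\widehat\Sigma\to\Sigma$, and every $\Psi_\nu$ extends holomorphically to $D\times\widehat\Sigma$.
\end{lemma}

\begin{proof}
The part $\widetilde\Sigma_0$ of $\widetilde\Sigma$ above $\Sigma_0$ is compact and connected. We claim that for each $p\in\widetilde\Sigma_0$ and $x\in I$, there are points $\tau\in U\cap\HH_0$ arbitrarily close to $x$ with $\ell(\tau)=p$. To see this, take $\tau'\in\HH_0$ close to $x$, and join $\ell(\tau')$ to $p$ in $\widetilde\Sigma_0$ by a path of bounded hyperbolic length. Project this path to $\Sigma$ and lift it to $\HH$, starting at $\tau'$. The lifted path stays close to $x$, hence in $U\cap\HH_0$. By uniqueness of lifts, $\ell$ maps its endpoint to $p$.

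A boundary circle of $\Sigma_0$ about a bad point lifts to closed curves in $\HH$. By the claim, each of its lifts to $\widetilde\Sigma$ is the image under $\ell$ of such a curve, and is therefore closed. So the covering is trivial around the bad points, and filling in the disks gives $\widehat\Sigma$. As $U\cap\HH_0$ is connected, $\ell$ is the restriction of a lift $\ell\colon\HH\to\widehat\Sigma$ of $\lambda$.

We extend the $\Psi_\nu$ by descending induction. If this has been done for $\nu>\mu$, then
\begin{equation}\label{remainder}
\Theta_\mu(\tau):=\Theta(\tau)-\sum_{\nu>\mu}\Psi_\nu(\tau,\ell(\tau))\Delta(\tau)^\nu
\end{equation}
is holomorphic on $U$. On $U\cap\HH_0$, we have by \eqref{expansion}
\begin{equation}\label{remainderbound}
\Theta_\mu(\tau)\Delta(\tau)^{-\mu}=\Psi_\mu(\tau,\ell(\tau))+O\left(|\Delta(\tau)|^{-1/m!}\right).
\end{equation}
Take one of the filled disks, and a sequence of its lifts to $\HH$ which tends to $x\in I$. By \eqref{remainderbound}, the function $\Psi_\mu(x,\cdot)$ is, on the boundary circle, a uniform limit of functions holomorphic on the disk. So the Laurent coefficients of negative index of $\Psi_\mu(z,\cdot)$ on this circle vanish for all $z\in I$. They are holomorphic in $z$, hence vanish on $D$, and $\Psi_\mu$ extends.
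\end{proof}

The map $\ell$ identifies $\widehat\Sigma$ with $\Gamma\backslash\HH$ for a subgroup $\Gamma\subseteq\Gamma(2)$ of finite index. By the bound following \eqref{puiseux},
\[
G_\nu(z,\tau):=\Psi_\nu(z,\ell(\tau))\Delta(\tau)^\nu
\]
is, for each $z$, a weakly holomorphic modular form of weight $12\nu$. Its pole orders are bounded independently of $z$, so it stays in a fixed finite-dimensional space. Hence $G_\nu(\tau,\tau)$ is a modular sum.

\subsection{Termination of the expansion}
We first record the radial behavior of a modular sum $H=\sum c_iM_i$. Let $\sigma$ run through a coset $\Gamma'\sigma_0$, where $\Gamma'$ has finite index and fixes all $M_i$. Then
\[
H(\sigma w)=\sum_n\sum_\omega C_{n,\omega}(\sigma w)J_\sigma^\omega(w)e(nw),
\]
where $\omega$ runs through the weights of the $M_i$, and the $C_{n,\omega}$ are holomorphic on $D$ and depend only on the coset. If $H\neq0$, choose $n$ minimal and then $\omega$ maximal such that $C_{n,\omega}\neq0$. For all $\sigma$ in the coset with $\sigma\infty\in I$ outside the finite set of zeros of $C_{n,\omega}$, we obtain
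\begin{equation}\label{leading}
|H(\sigma w)|\asymp y^\omega e^{-2\pi ny}\qquad\text{along \eqref{radius}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{structure}]
Write $A_k$ for the modular sum $A_k(q,\lambda,\Delta)$. By \eqref{minpoly}, we have $|A_m\Theta|\leq\sum_k|A_k|$. Hence, if $\Im w\geq1$ and $\sigma w\in U$, then
\begin{equation}\label{type}
A_m(\sigma w)\Theta(\sigma w)=O_\sigma\left(|w|^{C'}e^{C'\Im w}\right),
\end{equation}
where $C'$ is independent of $\sigma$. Apply \eqref{leading} to $A_m$ on each coset of $\Gamma(2)$. We find a constant $L$ such that $\Theta(\sigma w)=O_\sigma(e^{2\pi Ly})$ along \eqref{radius}, whenever $\sigma\infty$ lies in $I$ outside a finite set.

We claim that no $G_\nu(z,\cdot)|\sigma_0$ contains an exponent less than $-L$. Suppose that one does. Take $\mu<\nu$, and apply \eqref{leading} to the modular sum $\Theta-\Theta_\mu$ on the coset $\Gamma\sigma_0$. Its summands in \eqref{remainder} have distinct weights, so the resulting pair satisfies $n<-L$ and $\omega>12\mu$. Choose $\sigma$ in this coset such that $\sigma\infty$ avoids both finite sets and $\sigma\{\Im w>\frac12\}\subset U$. Since $\Theta$ is negligible compared with $e^{-2\pi ny}$, the function
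\[
h(w):=\Theta_\mu(\sigma w)J_\sigma^{-12\mu}(w)e(-nw)
\]
satisfies $|h(w)|\asymp y^{\omega-12\mu}$ along \eqref{radius}.

On the other hand, $h$ has bounded type on $\Im w>1$ by \eqref{type}. It is also bounded on $\Im w=1$. Indeed, $\Theta_\mu\Delta^{-\mu}$ is bounded on $U\cap\HH_0$ by \eqref{remainderbound}. By our choice of disks, the remaining points of $\sigma\{\Im w=1\}$ lie in lifts of the disks about the bad points, and these lifts are contained in $U$. The maximum principle gives the same bound there. By Lemma \ref{PL}, $h$ is bounded, which contradicts $\omega>12\mu$. This proves the claim.

For $\nu<-L$, the claim shows that the modular function $G_\nu(z,\cdot)\Delta^{-\nu}$ vanishes at every cusp, and so is zero. Thus \eqref{expansion} is a finite sum. By the identity theorem, it holds on all of $D\cap\HH$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $\Omega$ may be replaced by any smaller disk centered on $\R$, it suffices to find one exponential singularity. Suppose that there is none.

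The derivative of a weakly holomorphic modular form $M$ of weight $\omega$ is $\frac{\pi i\omega}{6}E_2M$ plus a weakly holomorphic modular form, and $E_2'=\frac{\pi i}6(E_2^2-E_4)$. Applying Theorem \ref{structure} to $\Theta_1,\dots,\Theta_r$ in turn, we therefore find a disk $D$ on which
\[
\Theta=\sum_ic_iM_iE_2^{r_i},
\]
with $c_i$ and $M_i$ as in a modular sum. We assign to the $i$-th term the weight of $M_i$ plus $2r_i$. Recall that
\[
E_2|_2\sigma=\chi(\sigma)^{-2}(E_2+X),\qquad X:=\frac{6c}{\pi i(cw+d)}.
\]
Along \eqref{radius}, we have $X=-6/(\pi y)$.

Let $\Gamma\subseteq\Gamma(N)$ have finite index and fix all $M_i$. For $\sigma$ in a fixed coset $\Gamma\sigma_0$, we then have
\[
\Theta(\sigma w)-J_\sigma^\kappa(w)\PP_\sigma(w)=\sum_n\sum_\omega C_{n,\omega}(\sigma w,X)J_\sigma^\omega(w)e(nw).
\]
Here $C_{n,\omega}(z,X)$ is holomorphic in $z\in D$, is a polynomial in $X$, and depends only on the coset. If $x=\sigma\infty\in D$, then Lemmas \ref{local} and \ref{expsum} give, for every $n<0$,
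\begin{equation}\label{vanish}
\sum_\omega C_{n,\omega}\left(x+\frac i{c^2y},-\frac6{\pi y}\right)J_\sigma^\omega=0.
\end{equation}
This holds first for large $y$, and then by analytic continuation for all $y>0$ with $x+i/(c^2y)\in D$.

Suppose that $C_{n,\omega}\neq0$ for some $n<0$, and take $\omega$ maximal for this $n$. Fix $y$, and let $x$ tend to any point $x_1\in D\cap\R$ within the orbit, with $|c|\to\infty$. Dividing \eqref{vanish} by $J_\sigma^\omega$ gives $C_{n,\omega}(x_1,-6/(\pi y))=0$ in the limit. Since $x_1$ and $y$ are arbitrary, this is a contradiction. Hence $C_{n,\omega}=0$ for all $n<0$, all $\omega$, and all cosets.

Now fix $z\in D$. Let $M^{(k)}$ be the sum of $c_i(z)M_i$ over the terms of weight $\kappa$ with $r_i=k$. This is a form of weight $\kappa-2k$. We have shown that, for every $\sigma$ and identically in $X$, the series
\[
\sum_k\chi(\sigma)^{-2k}\left(M^{(k)}|\sigma\right)(E_2+X)^k-\PP_\sigma
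\]
has no negative exponents. If $k\geq1$ were maximal with $M^{(k)}\ne0$, then the coefficient of $X^k$ would show that no $M^{(k)}|\sigma$ has a negative exponent. This is impossible, since $\kappa-2k<0$. Therefore $M^{(0)}|\sigma-\PP_\sigma$ is bounded for every $\sigma$, contrary to Lemma \ref{GORlemma}. \qed

\section{Theta products with complex parameters}

We now prove Theorem \ref{thm3}. Passing from one cusp to another moves the parameters of a theta product around a compact torus. We show that the property of cutting out singularities survives limits on this torus, and then pass to a limit in which the parameters are torsion points.

\subsection{Theta functions with characteristics}
For $v=(a,b)\in\R^2$, define
\[
S_v(z;\tau):=\frac1{\eta(\tau)}\sum_{\nu\in\frac12+\Z}e\left(\frac{(\nu+a)^2\tau}2+(\nu+a)z+\left(\nu+\frac a2\right)b+\frac\nu2\right).
\]
This equals $e(a^2\tau/2+az+ab/2)\vartheta(z+a\tau+b;\tau)/\eta(\tau)$, where $\vartheta$ is Jacobi's odd theta function. Its zeros are simple and occur where $z+a\tau+b\in\Z\tau+\Z$. The series and the transformation law of $\vartheta$ give, for $k\in\Z$ and $\sigma\in\SL$,
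\begin{gather}
S_{(a+k,b)}=(-1)^ke\left(-\tfrac{kb}2\right)S_{(a,b)},\qquad S_{(a,b+k)}=(-1)^ke\left(\tfrac{ka}2\right)S_{(a,b)},\label{shift}\\
S_v\left(\frac z{cw+d};\sigma w\right)=\chi(\sigma)e\left(\frac{cz^2}{2(cw+d)}\right)S_{v\sigma}(z;w).\label{modular}
\end{gather}

The product formula shows that, up to eta quotients and powers of $q$, the function $j(x;-q)$ equals $j(x;q^2)j(-qx;q^2)$, and $j(x^m;q^m)$ equals $\prod_{\zeta^m=1}j(\zeta x;q)$. By the triple product identity, every Hickerson theta function can therefore be written as
\begin{equation}\label{normalform}
\Theta(\tau)=\sum_jq^{\alpha_j}M_j(\tau)\prod_{k=1}^KS_{v_k}(is_k;\tau)^{g_{jk}}.
\end{equation}
Here each $M_j$ is a constant times an eta quotient of some weight $\omega_j$, and $v_k=(a_k,b_k)\in\Q\times\R$ and $s_k\in\R$. As no factor vanishes identically,
\begin{equation}\label{nondeg}
v_k\notin\Z^2\quad\text{whenever } s_k=0.
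\end{equation}
Let $\Gamma\subseteq\Gamma(N)$ be a principal congruence subgroup which fixes all $M_j$.

The numbers $s_k$ remain fixed from now on. By a \emph{system} we mean a tuple of functions $\bS=(u_kS_{v_k})_{1\leq k\leq K}$ with $|u_k|=1$ and $v_k\in\R^2$. By \eqref{modular}, the group $\SL$ acts on systems through $\bS|\sigma:=(\chi(\sigma)u_kS_{v_k\sigma})_k$. We say that a sequence of systems converges if its parameters $u_k,v_k$ can be chosen to converge. The action is continuous, and by \eqref{shift} every sequence of systems has a convergent subsequence.

\begin{lemma}\label{recurrence}
For every system $\bS$ and every $x\in\Q$, there are distinct parabolic elements $\gamma_m\in\Gamma$ fixing $x$ such that $\bS|\gamma_m\to\bS$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is normal, we may conjugate and assume that $x=0$. The matrix $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ sends $(a_k,b_k)$ to $(a_k+tb_k,b_k)$. By Dirichlet's theorem, we can let $t\to\infty$ through multiples of the level of $\Gamma$ so that all $tb_k$ and $tb_k^2$ tend to $0$ modulo $2$. Subtracting from $a_k+tb_k$ the even integer nearest to $tb_k$ then introduces a factor in \eqref{shift} which tends to $1$.
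\end{proof}

\begin{lemma}\label{torsion}
Let $\bS=(S_{v_k})_k$ be the system in \eqref{normalform}. There are $\gamma_m\in\Gamma$ such that $\bS|\gamma_m$ converges to a system $\bS^*$ whose characteristics $v_k^*$ are rational and satisfy \eqref{nondeg}.
\end{lemma}

\begin{proof}
Write $\mathbf a=(a_k)\in\Q^K$ and $\mathbf b=(b_k)\in\R^K$. Let $V\subseteq\R^K$ be the smallest subspace defined over $\Q$ with $\mathbf b\in V+\Q^K$. Let $\mathcal C$ be the closure of the $\Gamma$-orbit of $(\mathbf a,\mathbf b)$ modulo $\Z^{2K}$. It is $\Gamma$-invariant.

Kronecker's theorem, applied to the lower triangular matrices in $\Gamma$, shows that $\mathcal C$ contains $(\mathbf a',\mathbf b)$ for all $\mathbf a'\in\mathbf a+V$. For a dense set of such $\mathbf a'$, the space $V$ is also the smallest rational subspace with $\mathbf a'\in V+\Q^K$. Using the upper triangular matrices at these points and taking the closure, we find that $\mathcal C$ contains $(\mathbf a+V)\times(\mathbf b+V)$.

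Rational points are dense in this set, and those close to $(\mathbf a,\mathbf b)$ satisfy \eqref{nondeg}. Approach one of them along the orbit, and pass to a subsequence on which the $u_k$ converge.
\end{proof}

\subsection{The condition at the cusps}
For a system $\bS$ and $\mathbf g\in\Z^K$, put
\[
\bS^{\mathbf g}(z,\tau):=\prod_k\left(u_kS_{v_k}(s_kz;\tau)\right)^{g_k},\qquad Q(\mathbf g):=\sum_kg_ks_k^2.
\]
By \eqref{modular},
\begin{equation}\label{monomial}
\bS^{\mathbf g}\left(\frac z{cw+d},\sigma w\right)=e\left(\frac{Q(\mathbf g)cz^2}{2(cw+d)}\right)(\bS|\sigma)^{\mathbf g}(z,w).
\end{equation}
Taking $z=-cy$ along \eqref{radius}, we obtain
\begin{equation}\label{onradius}
\bS^{\mathbf g}(i,\sigma w)=e^{\pi Q(\mathbf g)c^2y}(\bS|\sigma)^{\mathbf g}(-cy,w).
\end{equation}

To clear denominators, let $\mathbf g_j:=(g_{jk})_k$, $G:=\max|g_{jk}|$, and $\mathbf G:=(G,\dots,G)$. For $Q\in\R$, let $\mathcal J_Q$ be the set of $j$ with $\alpha_j=0$, $\omega_j=\kappa$, and $Q(\mathbf g_j)=Q$. Define
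\[
\mathcal N_{Q,\sigma}(\bS):=\sum_{j\in\mathcal J_Q}(M_j|\sigma)\,(\bS|\sigma)^{\mathbf g_j+\mathbf G}-\delta_{Q,0}\,\PP_\sigma\,(\bS|\sigma)^{\mathbf G},
\]
where $\delta_{Q,0}$ is the Kronecker delta. Only finitely many $Q$ occur, and
\begin{equation}\label{equivariance}
\mathcal N_{Q,\gamma\sigma}(\bS)=\mathcal N_{Q,\sigma}(\bS|\gamma)\qquad(\gamma\in\Gamma).
\end{equation}

Each $\mathcal N_{Q,\sigma}(\bS)$ is a series in $e(nw+rz)$ with $n,r\in\R$, and has finitely many terms with $n$ below any given bound. We say that it has \emph{order at least $L$} if, after equal terms are collected, no term with $n<L$ remains. For example, $\bS^{\mathbf G}$ has order at least
\[
n(\bS):=G\sum_k\left(\min_{\nu\in\frac12+\Z}\frac{(\nu+a_k)^2}2-\frac1{24}\right),
\]
which is a bounded, continuous function of $\bS$.

The exponents $n$ in $\mathcal N_{Q,\sigma}(\bS)$ are bounded below, uniformly in $\bS$ and $\sigma$. For real $z$ and $\Im w=1$, the absolute values of the terms have sum at most a constant $C$, again uniformly. So having order at least $L$ is equivalent to the bound
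\[
|\mathcal N_{Q,\sigma}(\bS)(z,w)|\leq Ce^{-2\pi L(\Im w-1)}\qquad(z\in\R,\ \Im w\geq1).
\]
This bound passes to limits, which proves the following.

\begin{lemma}\label{limit}
Suppose that $\bS_m\to\bS$ and $L_m\to L$. If each $\mathcal N_{Q,\sigma}(\bS_m)$ has order at least $L_m$, then $\mathcal N_{Q,\sigma}(\bS)$ has order at least $L$.
\end{lemma}

\begin{proposition}\label{condition}
Let $\bS$ be the system in \eqref{normalform}, and suppose that $F-\Theta$ has no exponential singularity in an open interval $I$. Then $\mathcal N_{0,\sigma}(\bS)$ has order at least $n(\bS|\sigma)$ for every $\sigma\in\SL$.
\end{proposition}

\begin{proof}
First let $\sigma\infty\in I$. Along \eqref{radius}, multiply $\Theta-F$ by $(\bS|\sigma)^{\mathbf G}(-cy,w)$. By Lemma \ref{local} and \eqref{onradius}, the expression
\[
\sum_je(\alpha_j\sigma w)J_\sigma^{\omega_j}e^{\pi Q(\mathbf g_j)c^2y}(M_j|\sigma)(\bS|\sigma)^{\mathbf g_j+\mathbf G}-J_\sigma^\kappa\PP_\sigma(\bS|\sigma)^{\mathbf G},
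\]
evaluated at $z=-cy$, is $O(e^{(\varepsilon-2\pi n(\bS|\sigma))y})$ for every $\varepsilon>0$.

The factor $e(\alpha\sigma w)J_\sigma^\omega$ is a non-zero constant times $y^\omega e^{-2\pi\alpha/(c^2y)}$. For distinct pairs $(\alpha,\omega)$, these are linearly independent Puiseux series. Lemma \ref{expsum} therefore allows us to isolate the pair $(0,\kappa)$. We conclude that
\begin{equation}\label{isolated}
\sum_Qe^{\pi Qc^2y}\,\mathcal N_{Q,\sigma}(\bS)\left(-cy,-\frac dc+iy\right)
\end{equation}
contains no term $e^{-2\pi Ey}$ with $\Re E<n(\bS|\sigma)$. Here a term $e(nw+rz)$ of $\mathcal N_{Q,\sigma}(\bS)$ contributes to the exponent
\begin{equation}\label{exponent}
E=n-\frac{Qc^2}2+irc.
\end{equation}

Next we show that the terms with $Q>0$ vanish. By \eqref{monomial}, for $Q\neq0$ the function $\mathcal N_{Q,\sigma}(\bS)$ vanishes either for all $\sigma$ or for none. Suppose that it is non-zero for some $Q>0$, and take the largest such $Q$. Fix $L$. If $|c|$ is large, then by \eqref{exponent} its terms with $n<L$ have $\Re E$ smaller than $n(\bS|\sigma)$, and smaller than for any term belonging to a smaller value of $Q$. Distinct pairs $(n,r)$ give distinct $E$. Hence $\mathcal N_{Q,\sigma}(\bS)$ has order at least $L$.

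Now take $\gamma_m$ from Lemma \ref{recurrence}, fixing some $x\in I\cap\Q$. The cusps $\gamma_m\infty$ are distinct and tend to $x$, so they eventually lie in $I$ and their denominators tend to infinity. By \eqref{equivariance} and Lemma \ref{limit}, the series $\mathcal N_{Q,\mathrm{id}}(\bS)$ has order at least $L$. As $L$ is arbitrary, it is zero, a contradiction.

For large $|c|$, the terms of \eqref{isolated} with $Q<0$ all have $\Re E>n(\bS|\sigma)$. This proves the proposition when $\sigma\infty\in I$ and $|c|$ is large. For arbitrary $\sigma$, take $\gamma_m$ as above with $x\neq\sigma\infty$. The case just proved applies to $\gamma_m\sigma$ for large $m$, and \eqref{equivariance} and Lemma \ref{limit} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Suppose that some open interval contains no exponential singularity of $F-\Theta$. Take $\gamma_m$ and $\bS^*$ from Lemma \ref{torsion}. Apply Proposition \ref{condition} to $\gamma_m\sigma$ and use Lemma \ref{limit}. We find that $\mathcal N_{0,\sigma}(\bS^*)$ has order at least $n(\bS^*|\sigma)$ for every $\sigma$. Set
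\[
\Phi_\sigma(z,w):=\sum_{j\in\mathcal J_0}(M_j|\sigma)(w)\,(\bS^*|\sigma)^{\mathbf g_j}(z,w),
\]
and let $M(\tau)$ be the constant term of the Laurent expansion of $\Phi_{\mathrm{id}}(z,\tau)$ at $z=0$.

By \eqref{nondeg}, the order of $S_{v_k^*}(s_kz;\tau)$ at $z=0$ is finite and independent of $\tau$. Hence $M$ is holomorphic on $\HH$. Since $Q(\mathbf g_j)=0$ for $j\in\mathcal J_0$, equation \eqref{monomial} shows that $M|_\kappa\sigma$ is the constant term of $\Phi_\sigma$. As the $v_k^*$ are rational, \eqref{shift} shows that a congruence subgroup fixes $\bS^*$. So a congruence subgroup fixes $M$.

It remains to study $M$ at the cusps. We have
\begin{equation}\label{quotient}
\Phi_\sigma-\PP_\sigma=\frac{\mathcal N_{0,\sigma}(\bS^*)}{(\bS^*|\sigma)^{\mathbf G}}.
\end{equation}
Divide the numerator and the denominator by $e(n(\bS^*|\sigma)w)$, and let $\Im w\to\infty$. Locally uniformly in $z\in\C$, the numerator stays bounded and the denominator tends to an entire function $\Pi(z)$. To see that $\Pi\neq0$, write $v_k^*\sigma=(a,b)$. The $k$-th factor contributes the $G$-th power of an exponential if $a\notin\Z$, and of a non-zero multiple of $\sin\pi(s_kz+b)$ if $a\in\Z$. The sine is not identically zero, by \eqref{nondeg}.

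Choose a small circle about $z=0$ on which $\Pi$ has no zero. For large $\Im w$, a zero of the denominator inside it requires $a\in\Z$ and $s_kz+b\in\Z$ for some $k$. If the circle is small enough, this forces $z=0$. Thus $M|\sigma-\PP_\sigma$ is the mean of \eqref{quotient} over the circle, and is bounded as $\Im w\to\infty$. In particular, $M$ is a weakly holomorphic modular form of weight $\kappa$, and Lemma \ref{GORlemma} gives $g=0$. This is a contradiction. \qed

\section{Examples and concluding remarks}

\subsection{Examples}
For $f$, the constructions of Section 3 can be checked directly from \eqref{watson}. Write $\eta_m:=\eta(m\tau)$, $A:=\varphi(q)^4$, and $B:=\varphi(-q)^4$. Along the radius at a reduced fraction with denominator $k$, we have
\[
|\eta_m|\asymp y^{1/2}\exp\left(-2\pi y\,\frac{(m,k)^2}{24m}\right).
\]
So an eta quotient has size $e^{-2\pi ny}$, up to a power of $y$. Jacobi's product formulas give the following values of $n$.
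\[
\begin{array}{l|ccc}
& k\text{ odd} & k\equiv2\ (\mathrm{mod}\ 4) & 4\mid k\\ \hline
q^{-1/24}b=\eta_1^3/\eta_2^2 & 1/12 & -1/24 & -1/24\\
A=\eta_2^{20}/(\eta_1\eta_4)^8 & 0 & 1 & 0\\
B=\eta_1^8/\eta_2^4 & 1/4 & 0 & 0\\
A-B=16\eta_4^8/\eta_2^4 & 0 & 0 & 1
\end{array}
\]
In these three cases, the bounded function in \eqref{watson} and the sentence before it is $f$, $f+b$, and $f-b$, respectively. The quotient $(3A-B)/(A+B)$ equals $3+o(1)$, $-1+O(e^{-2\pi y})$, and $1+O(e^{-2\pi y})$, respectively. Its product with $b$ therefore differs from $0$, $-b$, and $b$ by a term which tends to zero. This proves that \eqref{explicit} is bounded, and completes the proof of Theorem \ref{thm1}.

The next example is a power series which converges in the whole unit disk.

\begin{lemma}\label{integralexample}
Define integers $a(n)$ by $\sum_{n\geq0}a(n)q^n:=(q)_\infty^{10}/(q^2;q^2)_\infty^6$. Then
\[
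f(q)-(q)_\infty\sum_{n\geq0}\frac{a(n)}{1-12n}q^n
\]
is radially bounded at every root of unity.
\end{lemma}

\begin{proof}
Let $\partial:=q\frac d{dq}$, $h:=\eta_1^2/\eta_2^2$, and $\mathcal I:=\sum_{n\geq0}\frac{a(n)}{1-12n}q^{n-1/12}$. Then $\partial\mathcal I=-hB/12$. We also have $2E_2(2\tau)-E_2(\tau)=2A-B$, since both sides lie in $M_2(\Gamma_0(4))$ and begin with $1+24q$. Hence $\partial h=-h(2A-B)/12$, and so
\[
\partial\mathcal I=-\frac{hB}{12},\qquad\partial(\mathcal I+h)=-\frac{hA}6,\qquad\partial(\mathcal I-h)=\frac{h(A-B)}6.
\]
For $h$, the value of $n$ is $1/24$ if $k$ is odd and $-1/12$ if $k$ is even. So these three derivatives decay exponentially in the first, second, and third case of the table, respectively. In those cases $\mathcal I$, $\mathcal I+h$, and $\mathcal I-h$ are therefore bounded. Now multiply by $q^{1/24}\eta_1$, which tends to zero along every radius, and use $q^{1/24}\eta_1h=b$ together with \eqref{watson}.
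\end{proof}

\subsection{Concluding remarks and questions}
The letter does not tell us whether Ramanujan would have admitted a theta function with a sum in its denominator and poles inside the disk. Theorems \ref{thm1}--\ref{thm3} show that, for the classical notions of theta function, the truth of his assertion depends on exactly this point.

In Theorem \ref{thm2}, algebraic equations are solved first and derivatives are taken afterwards. Our proof does not cover the opposite order, because the bad points of Section 4 would then depend on $E_2$.

\begin{question}
Does Theorem \ref{thm2} hold for all holomorphic functions which are algebraic over $\C(q,E_2,E_4,E_6)$?
\end{question}

Each of our two examples for $f$ lacks one property of the classical theta products. The quotient in \eqref{explicit} has integer coefficients but has poles in the disk. The series in Lemma \ref{integralexample} is holomorphic there but has fractional coefficients.

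\begin{question}
Can the singularities of $f$ be cut out by a series in $\Z[[q]]$ which converges for $|q|<1$ and satisfies an algebraic differential equation?
\end{question}

\end{document}
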